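# Short proofs for temperature-aware scheduling of unit jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak, Dürr, Hurand and Robert proved that every "reasonable" online algorithm for scheduling unit jobs under a temperature threshold is 2-competitive. Their proof is a global charging scheme with three types of charges and recursively built chains of jobs. We replace it with a one-step exchange: each job run by the algorithm lowers the remaining optimum by at most 2. We also give a shorter proof of their offline result, strong NP-hardness with a common release time and a common deadline.

## 1. The problem and known results

An instance is a finite set of unit-length jobs. Job $j$ has an integer release time $r_j\ge0$, an integer deadline $d_j$, and a heat $h_j\ge0$. It may be run once, in a slot $t$ with $r_j\le t<d_j$. Each slot holds at most one job.

The temperature starts at $\tau_0=0$ and evolves by
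$$\tau_{t+1}=\frac{\tau_t+h}{2},$$
where $h$ is the heat of the job in slot $t$, and $h=0$ if the slot is idle. The temperature must never exceed 1. The goal is to run as many jobs as possible, and OPT denotes the maximum. An online algorithm learns of each job at its release time, and ALG denotes the number of jobs it runs.

A job $j$ is *pending* at time $t$ if $r_j\le t<d_j$ and it has not been run before $t$. It is *admissible* if also $\tau_t+h_j\le2$. Job $j$ *strictly dominates* job $k$ if $h_j\le h_k$ and $d_j\le d_k$, with at least one inequality strict. An algorithm is *reasonable* if

1. it runs a job whenever one is admissible, and
2. it never runs a job that is strictly dominated by a pending job.

Coolest-first and earliest-deadline-first, each breaking ties by the other criterion, are both reasonable.

The following two theorems are due to Chrobak, Dürr, Hurand and Robert [1, Theorems 3 and 2].

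**Theorem 1 (main theorem).** *Every reasonable algorithm satisfies $\mathrm{OPT}\le2\,\mathrm{ALG}$ on every instance.*

**Theorem 2.** *Computing OPT is strongly NP-hard, even if all release times are 0 and all deadlines are equal.*

They also showed that no deterministic online algorithm achieves a factor below 2. Later work treats other cooling factors [2], weighted jobs [3], coolest-first with a common deadline [4], and other objectives on several processors [5]. The proofs in [1] are the simplest earlier proofs of Theorems 1 and 2 known to me. I have not consulted the full texts of [2–5], so the comparisons below are with [1].

### What is new

The contribution is a simpler proof of each theorem at full strength.

**Theorem 1.** The proof in [1] follows the algorithm and a fixed optimal schedule through time. It charges each optimal job in one of three ways: to the same slot, to an earlier "relative-heating step", or to the end of a chain of successively cooler jobs. It must then show that the chains exist and are disjoint, that each type of charge is injective, and that no job receives all three types.

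We instead compare the algorithm with the best continuation *from its own current state*. The two then have the same temperature and the same available jobs, so only one slot needs to be examined. There are no charges or chains.

Keeping the adversary's pending jobs equal to the algorithm's is a technique from packet scheduling, due to Li, Sethuraman and Stein [6]; see also Jeż [7, §2]. The new point is that the temperatures can be kept equal too. This costs at most one job, and the cost arises only when another loss is avoided. The comparison with temperature $1/2$ in our lemma also occurs within the charging argument of [1].

**Theorem 2.** As in [1], we reduce from numerical matching and use hot jobs to cut time into blocks. Here the hot jobs also encode one of the three lists, and one telescoping sum forces both the order and the sum within every block. This replaces the inductive temperature bound, the position-by-position exclusions and the summation-by-parts argument of [1].

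## 2. Proof of the main theorem

A *plan from time $t$* assigns distinct jobs to distinct slots $s\ge t$, respecting release times and deadlines. It is *feasible from $\sigma$* if, starting at temperature $\sigma$ at time $t$, the temperature never exceeds 1. The update rule is monotone. Hence lowering the starting temperature, deleting a job, or replacing a job by a cooler one never raises any temperature.

**Lemma.** *If a plan is feasible from some $\sigma\in[0,1]$, then deleting at most one job makes it feasible from every $\tau\in[0,1]$.*

*Proof.* A slot with heat at most 1 cannot take the temperature out of $[0,1]$. So if no job has heat above 1, we are done. Otherwise delete the first such job. The new run, started from $\tau$, stays in $[0,1]$ up to the vacated slot and leaves that slot at temperature at most $1/2$. The old run left it at temperature above $1/2$. The rest of the new run is therefore feasible by monotonicity. ∎

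*Proof of Theorem 1.* Fix an instance, and let $\tau_t$ be the algorithm's temperature at time $t$. Let $V_t$ be the largest number of jobs in a plan from time $t$ that is feasible from $\tau_t$ and uses no job run by the algorithm before $t$. Such a plan may use jobs released after $t$.

We have $V_0=\mathrm{OPT}$, and $V_t=0$ once all deadlines have passed. Summing over $t$, it suffices to show that
$$V_t-V_{t+1}\le\begin{cases}0&\text{if the algorithm is idle in slot }t,\\2&\text{otherwise.}\end{cases}$$

Let $S$ be a plan attaining $V_t$, and let $\sigma$ be its temperature after slot $t$. Its remainder $S'$ is a plan from time $t+1$ that is feasible from $\sigma$. If $S$ runs a job in slot $t$, that job is admissible for the algorithm.

If the algorithm is idle, then no job is admissible, so $S$ is idle too. Thus $\sigma=\tau_{t+1}$, and $S'$ shows that $V_{t+1}\ge V_t$.

Now suppose the algorithm runs job $k$. We turn $S'$ into a plan that avoids $k$ and is feasible from $\tau_{t+1}$.

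* **$S$ is idle in slot $t$.** Here $|S'|=V_t$. Delete $k$ from $S'$ if it occurs, and apply the lemma.

* **$S$ runs $j$ in slot $t$, with $h_j\ge h_k$** (possibly $j=k$). Here $|S'|=V_t-1$. Since $\tau_{t+1}\le\sigma$, the plan $S'$ is already feasible from $\tau_{t+1}$. Delete $k$ if it occurs.

* **$S$ runs $j$ in slot $t$, with $h_j<h_k$.** Again $|S'|=V_t-1$. Since $j$ is pending, it does not strictly dominate $k$, so $d_k\le d_j$. If $S'$ runs $k$ in some slot $s$, run $j$ there instead. This is allowed because $j\notin S'$ and $r_j\le t<s<d_k\le d_j$. The plan stays feasible from $\sigma$ because $j$ is cooler than $k$. Now apply the lemma.

In each case the resulting plan has at least $V_t-2$ jobs, is feasible from $\tau_{t+1}$, and uses no job run by the algorithm before $t+1$. Hence $V_{t+1}\ge V_t-2$. ∎

### Remarks

We write jobs as triples $(r,d,h)$.

**The factor 2 is optimal.** For completeness, here is the example from [1]. Release $p=(0,3,1.2)$.

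* If a deterministic algorithm runs $p$ in slot 0, release $q=(1,2,1.6)$. The algorithm cannot run $q$, since $0.6+1.6>2$. The optimum runs $q$ and $p$ in slots 1 and 2.
* Otherwise release $q=(2,3,1.6)$. To run both jobs the algorithm must run $p$ in slot 1, and again $0.6+1.6>2$. The optimum runs $p$ and $q$ in slots 0 and 2.

**Dropping the dominance condition.** Suppose an algorithm satisfies only condition 1. Let $N$ count the slots in which it runs a job while a strictly cooler job with a strictly earlier deadline is pending. Only in these slots can the substitution in the third case fail. We can then delete $k$ instead, losing one more job. So the same proof gives
$$\mathrm{OPT}\le2\,\mathrm{ALG}+N\le3\,\mathrm{ALG}.$$
Both inequalities are tight for the jobs $(0,1,0.4)$, $(1,2,1.4)$, $(0,4,1.6)$. An algorithm that starts with the third job runs nothing else, while the optimum runs all three, in slots 0, 1 and 3.

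## 3. Proof of strong NP-hardness

We use one external result: the following problem is strongly NP-complete [8, problem SP16].

> **Numerical 3-Dimensional Matching.** Given lists $A,B,C$ of $n$ positive integers each and an integer $\beta$, can the entries be partitioned into $n$ triples, each having one entry from each list and sum $\beta$?

We may assume that every entry is less than $\beta$ and that the entries total $n\beta$, since otherwise the answer is no. Divide all entries by $\beta$. They now lie in $(0,1)$ and total $n$, and the target sum is 1.

**Construction.** Create $3n+1$ jobs, all with release time 0 and deadline $3n+1$. One job has heat 2. For each $a\in A$, $b\in B$ and $c\in C$ there is, respectively, an $A$-, $B$- or $C$-job of heat
$$\frac{1+a}{4},\qquad\frac b8,\qquad\frac{26+c}{16}.$$
All heats are multiples of $1/(16\beta)$ in $(0,2]$, so the reduction is polynomial even with numerators and denominators written in unary. We show that all jobs can be run if and only if a matching exists.

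Three consecutive slots with heats $x,y,z$ take temperature $T$ to
$$\frac{T+x+2y+4z}{8}.\tag{1}$$
If they hold the jobs for $a,b,c$ in that order, then
$$x+2y+4z=\frac{27+a+b+c}{4},\tag{2}$$
which equals 7 exactly when $a+b+c=1$.

**From a matching to a schedule.** Run the job of heat 2, reaching temperature 1. Then run the triples one after another, each in the order $A,B,C$. The $A$- and $B$-jobs have heat below 1, so they cannot cause overheating. By (1) and (2), each triple ends at temperature exactly 1.

**From a schedule to a matching.** Suppose all jobs are run. Then none of the slots $0,\dots,3n$ is idle, so the temperature is positive after slot 0. The job of heat 2 must therefore be in slot 0.

This job and the $C$-jobs have heat above $13/8$. Two of them at distance at most 2 would produce a temperature above $\frac{13}{8}\left(\frac12+\frac18\right)>1$. Hence the $C$-jobs occupy slots $3,6,\dots,3n$.

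Let $x_i,y_i,z_i$ be the heats in slots $3i-2,\,3i-1,\,3i$. Let $T_i\le1$ be the temperature after slot $3i$, so that $T_0=1$. By (1),
$$W:=\sum_{i=1}^n(x_i+2y_i+4z_i)=\sum_{i=1}^n(8T_i-T_{i-1})=7\sum_{i=1}^nT_i+T_n-1\le7n,\tag{3}$$
with equality only if every $T_i$ equals 1.

On the other hand, the $A$- and $B$-jobs fill the $n$ positions of weight 1 and the $n$ positions of weight 2 in $W$. Every $B$-job is strictly cooler than every $A$-job. So, among all ways to fill these positions, $W$ is smallest exactly when the $B$-jobs take those of weight 2. By (2), this smallest value is $(27n+n)/4=7n$.

Thus $W=7n$, every block has the order $A,B,C$, and every $T_i$ equals 1. It follows that $x_i+2y_i+4z_i=8T_i-T_{i-1}=7$ for each $i$. By (2), the blocks form a matching. ∎
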